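\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\threading}{\textsc{Optimal Threading}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ot}{\widetilde O}

\title{Graph Threading in $m^{3/2+o(1)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{threading} routes one string through tubes placed on the edges of a graph so that tension holds every junction together. Demaine, Kirkpatrick, and Lin showed how to find a shortest threading in $O(nm\Delta^5\log n)$ time, where $\Delta$ is the maximum degree. We remove the dependence on $\Delta$. For arbitrary edge lengths we give a deterministic $O(nm\log^4 n)$-time algorithm. For integer lengths at most $W$, we reduce the problem to $\Ot(\sqrt m\log W)$ unweighted matching problems of near-linear size. With the recent almost-linear matching algorithm, this takes $m^{3/2+o(1)}\log W$ expected time. Any smaller exponent, even for cubic graphs, would improve the best known bound for minimum-weight perfect matching in sparse graphs.
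\end{abstract}

\section{Introduction}

A set of loose tubes can be made to assemble itself: if one string passes through them in a suitable order, then tension draws them into a prescribed shape. Demaine, Kirkpatrick, and Lin~\cite{DKL} turned this technique, familiar from beadwork and straw ornaments, into a graph problem.

Let $G=(V,E)$ be a simple connected graph with $n$ vertices, $m$ edges, degrees $2\le d(v)\le\Delta$, and positive edge lengths $\ell$. Two consecutive edge traversals of a walk form a \defn{turn}, which is a \defn{U-turn} if both use the same edge. The \defn{junction graph} $J(v)$ of a closed walk has the edges at $v$ as its vertices and the turns at $v$ as its edges. A \defn{threading} is a closed walk that uses every edge, has no U-turn, and makes every $J(v)$ connected. \threading\ asks for a threading of minimum length.

The algorithm of~\cite{DKL} takes $O(nm\Delta^5\log n)$ time. It computes a minimum-weight perfect matching in a graph with $O(m\Delta)$ vertices and $O(m\Delta^3)$ edges. For integer lengths at most $W$, substituting the matching algorithm of Duan, Pettie, and Su~\cite{DPS} gives $O(m^{3/2}\Delta^{7/2}\log(mW))$ time. We know of no better general bound; the sequel~\cite{DKL2} studies turn costs instead. One vertex of high degree makes both bounds large. For the skeleton of a pyramid they are roughly $n^7$ and $n^5$.

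\paragraph{Our Results.}
We compute the \defn{count} $x_e$ of each edge, which is the number of times an optimal threading traverses it. The walk can then be written down in time $O(\sum_e x_e)$, which is $O(m)$ for unit lengths~\cite{DKL}. We assume $W\ge2$ and unit-cost arithmetic on $O(\log(mW))$-bit integers. The notation $\Ot$ hides powers of $\log m$.

\begin{theorem}\label{thm:main}
The counts of an optimal threading can be computed
\begin{enumerate}
\item[(a)] for arbitrary positive lengths, deterministically with $O(nm\log^4n)$ operations;
\item[(b)] for integer lengths at most $W$, with $\Ot(\sqrt m\log W)$ maximum-cardinality matching computations on graphs of size $\Ot(m)$, plus $\Ot(m^{3/2}\log W)$ time. The total expected time is $m^{3/2+o(1)}\log W$.
\end{enumerate}
\end{theorem}

The last sentence of the theorem uses a recent preprint~\cite{OAI}, which finds a maximum matching in a graph of size $p$ in $p^{1+o(1)}$ time with probability at least $2/3$. Nothing else depends on that result. We proceed as follows.
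\begin{itemize}
\item In Section~\ref{sec:form}, we recast threading as the problem of joining vertices by walks.
\item In Section~\ref{sec:shared}, we prove that optimal walks overlap only in small balls around their ends.
\item In Section~\ref{sec:network}, we use these balls to build a flow problem of near-linear size, proving~(a).
\item In Section~\ref{sec:scaling}, we give a scaling algorithm for that problem, proving~(b). It also finds a minimum-cost perfect $b$-matching in any graph in $(m+b(V))^{3/2+o(1)}\log W$ expected time.
\item In Section~\ref{sec:cubic}, we show that threading cubic graphs is as hard as minimum-weight perfect matching. Thus an exponent below $3/2$ would improve on~\cite{DPS} for sparse graphs.
\end{itemize}

\paragraph{Related Work.}
Gabow's scaling algorithm for $f$-factors~\cite{Gf} counts parallel edges with multiplicity, so applying it to $b$-matching brings back a dependence on the degrees. Huang and Pettie~\cite{HP} observe that the relaxed slackness conditions of such algorithms fit poorly with $b$-matching blossoms. We instead keep exact duals and discover the needed multiplicities by doubling, in the spirit of Clarkson's reweighting~\cite{Cla}.

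Several other ingredients of Section~\ref{sec:scaling} are borrowed. Dual steps computed from maximum matchings appear in~\cite{G85,HK}. Re-solving small blossoms at each scale, and postponing a few unmatched vertices to the end, follow~\cite{DPS}. Leaving large odd sets out of a dual step is an idea of Li, Li, and Zhang~\cite{LLZ}. Rearrangeable networks are used to encode degree constraints in~\cite{OAI}.

\section{Problem Formulation}\label{sec:form}

Write $\delta(v)$ for the edges at $v$, and $x(A)=\sum_{e\in A}x_e$. We start from the following characterization.

\begin{theorem}[\cite{DKL}]\label{thm:local}
Threadings always exist. An integer vector $x$ gives the counts of some threading if and only if, for every vertex $v$ and edge $e\in\delta(v)$,
\[
\textup{(C1) } x_e\ge1,\quad
\textup{(C2) } x(\delta(v))\text{ is even},\quad
\textup{(C3) } x_e\le x(\delta(v)\setminus\{e\}),\quad
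\textup{(C4) } x(\delta(v))\ge2(d(v)-1).
\]
\end{theorem}

A \defn{branch vertex} has degree at least $3$. If there is none, then $G$ is a cycle and all counts are $1$. By (C3), counts are constant along a path whose interior vertices have degree $2$. We may therefore replace each maximal such path with more than three edges by a three-edge path of the same length. The graph remains simple.

\begin{definition}[Linking]
Let $b(v)=d(v)-2$. An \defn{open link} is a walk between two distinct vertices. A \defn{closed link} is a nonempty walk from a vertex to itself without U-turns; its first and last edges may coincide. A \defn{linking} is a multiset of links with exactly $b(v)$ ends at every vertex $v$.
\end{definition}

The next lemma restates the two kinds of local matching edges in~\cite{DKL} in terms of walks, as in the solution of the postman problem~\cite{EJ}.

\begin{lemma}\label{lem:link}
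Given a linking of minimum total length, let $x_e$ be one more than its number of traversals of $e$. Then $x$ gives the counts of an optimal threading.
\end{lemma}

\begin{proof}
In a minimum linking, open links are shortest paths, so no link has a U-turn. Fix $v$ and write $x_e=1+s_e+t_e$ for $e\in\delta(v)$. Here $s_e$ counts links ending at $v$ through $e$, and $t_e$ counts turns at $v$ involving $e$. We have $\sum s_e=d(v)-2$, and $\sum t_e$ is even, which gives (C2) and (C4). Also $t_e\le\sum_{e'\ne e}t_{e'}$, so
\[
x_e\le d(v)-1+t_e\le\sum_{e'\ne e}(1+t_{e'}),
\]
which gives (C3). Constraint (C1) is immediate.

Conversely, take any threading, with counts $x'$, and make $x'_e-1$ copies of each edge $e$. Choose a spanning tree of each $J(v)$. For each nontree edge $ee'$ of $J(v)$, glue a copy of $e$ to a copy of $e'$ at $v$. There are enough copies because every $e$ has degree at least $1$ in the tree. Exactly $2(d(v)-1)-d(v)=b(v)$ ends at $v$ remain unglued. Discarding the cyclic chains leaves a linking of length at most $\sum_e\ell(e)(x'_e-1)$.
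\end{proof}

\section{Bounds on Shared Edges}\label{sec:shared}

Many links can run along the same long path, so a linking may have far more than $m$ edge traversals. In this section, we confine such overlaps to regions of total size $O(m)$.

\subsection{Balls and Jumps}

Run Dijkstra's algorithm from a branch vertex $u$, and let $Y(u)$ be the set of settled vertices other than $u$. Halt as soon as $b(Y(u))>b(u)$, without scanning the edges of the last vertex. Let $R(u)$ be the distance to that vertex, or $\infty$ if the search is never halted. The \defn{ball} of $u$ is
\[
B(u)=\{p:\dist(u,p)<R(u)\}.
\]
Let $B^+(u)$ consist of $B(u)$ and its neighbors.

For $q\in B^+(u)$, the \defn{jump} from $u$ to $q$ is a shortest path among those whose vertices before $q$ lie in $B(u)$. Denote its length by $\rho(u,q)$, and choose the jumps from $u$ to form a tree. Jumps to $B(u)$ and to $Y(u)$ are shortest paths in $G$. Jumps that leave $B(u)$ have length at least $R(u)$. Finally, let $\lambda(u)$ be the length of a shortest closed link at $u$ inside $B(u)$, if one exists.

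\begin{lemma}\label{lem:ball}
We have $|B^+(u)|=O(d(u))$. All balls, jump trees, and values $\lambda(u)$ can be computed in $O(m\log n)$ time.
\end{lemma}

\begin{proof}
The scanned branch vertices, including $u$, have total $b$-value at most $2b(u)$. Their total degree is therefore at most $6b(u)$. The scanned set is connected, and each edge at a branch vertex leads through at most two vertices of degree $2$. Hence the search scans $O(d(u))$ edges.

A closed link inside $B(u)$ uses some edge $pq$ outside the jump tree, so its length is at least $\dist(u,p)+\ell(pq)+\dist(q,u)$. The two jumps and $pq$ form a closed link of exactly this length. Thus one pass over the scanned edges finds $\lambda(u)$.
\end{proof}

\subsection{Exchanging Links}

The radius $R(u)$ bounds the price of creating two more ends at $u$.

\begin{lemma}\label{lem:reroute}
Suppose $R(u)<\infty$. Consider a multiset of walks with at most $b(u)-2$ ends at $u$ and at least $b(u)-1$ ends in $Y(u)$. We can replace one walk by two open links so that $u$ gains two ends, every other vertex keeps its number of ends, and the length grows by at most $2R(u)$.
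\end{lemma}

\begin{proof}
Walks with an end at $u$ account for at most $b(u)-2$ ends in $Y(u)$. So some walk $Z$ has an end $s\in Y(u)$ and no end at $u$. Replace $Z$ by two walks: the jump from $u$ to $s$, and that jump followed by $Z$.
\end{proof}

\begin{lemma}\label{lem:structure}
Some minimum linking has the following properties.
\begin{enumerate}
\item Every closed link at $u$ lies inside $B(u)$.
\item If an open link from $u$ to $v$ steps from $p\notin B(u)$ to $q\notin B(v)$, then no other open link uses the edge $pq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a minimum linking with the fewest closed links. A closed link at $u$ that leaves $B(u)$ has length at least $2R(u)$. Deleting it and applying Lemma~\ref{lem:reroute} would contradict our choice.

For the second property, suppose another open link, from $u'$ to $v'$, also steps from $p$ to $q$. Both links are shortest paths. Hence $u,u'$ are strictly closer to $p$ than to $q$, and $v,v'$ are strictly closer to $q$. In particular, $\{u,u'\}\cap\{v,v'\}=\emptyset$.

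Delete both links. We restore the missing ends at $u$ and $u'$ at cost at most $\dist(u,p)+\dist(u',p)$. If $u\ne u'$, join them through $p$. If $u=u'$, apply Lemma~\ref{lem:reroute}. Its hypothesis holds because only two other ends are missing, and its cost is at most $2R(u)\le2\dist(u,p)$. In the same way, restore the ends at $v$ and $v'$ at cost at most $\dist(v,q)+\dist(v',q)$. The new linking is shorter by at least $2\ell(pq)$, a contradiction.
\end{proof}

\section{Reduction to Bidirected Flow}\label{sec:network}

In a \defn{bidirected graph}, each end of each edge has a sign, and loops are allowed. Write $\chi_v$ for the unit vector of node $v$, and $a_e$ for the signed sum of the unit vectors at the two ends of $e$. A \defn{flow} is a nonnegative integer vector $f$ on the edges. Its \defn{boundary} is $\partial f=\sum_ef_ea_e$. It \defn{meets} the demand vector $b$ if $\partial f=b$. When all ends are positive, such a flow is a perfect $b$-matching.

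The general case reduces to $b$-matching by \defn{splitting}. Replace $v$ by vertices $v^+$ and $v^-$, with demands $\Omega+b(v)$ and $\Omega$ for a sufficiently large $\Omega$. Attach positive ends to $v^+$ and negative ends to $v^-$, and join $v^+$ to $v^-$ at cost $0$. We use the following result.

\begin{theorem}[Gabow~\cite{G18}]\label{thm:gabow}
In a graph with $N$ vertices and $M$ edges, possibly with loops, a minimum-cost perfect $b$-matching can be found in $O(N\log N\,(M+N\log N))$ time. The primal--dual blossom algorithm for $b$-matching can be implemented in $O(M+N\log N)$ time per augmentation.
\end{theorem}

\subsection{Constructing the Network}

Give the vertices of $G$ distinct identifiers of $\lceil\log_2n\rceil$ bits. The network $H$ has three kinds of nodes:
\begin{itemize}
\item each branch vertex $u$, with demand $b(u)$;
\item a \defn{relay} $\hat q$ for each vertex $q$, with demand $2d(q)$;
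\item a \defn{switch} $(q,j)$ for each vertex $q$ and bit position $j$, with demand $0$.
\end{itemize}
Its edges are:
\begin{itemize}
\item a loop of cost $\lambda(u)$ at $u$, whenever $\lambda(u)$ is defined;
\item a loop of cost $0$ at each relay, and an edge $\hat p\hat q$ of cost $\ell(pq)$ for each $pq\in E$;
\item an edge $u\hat q$ of cost $\rho(u,q)$ for each $q\in B^+(u)\setminus B(u)$;
\item an edge from $u$ to $(q,j)$ of cost $\rho(u,q)$ for each $q\in B^+(u)$ and each $j$.
\end{itemize}
An edge of the last kind is negative at the switch if bit $j$ of $u$ is $1$. All other ends are positive. We delete isolated switches.

\begin{theorem}\label{thm:network}
The minimum cost of a flow meeting the demands of $H$ equals the minimum length of a linking.
\end{theorem}

We prove the two inequalities separately.

\begin{claim}
The linking of Lemma~\ref{lem:structure} yields a flow of no greater cost.
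\end{claim}

\begin{proof}
Route each closed link at $u$ on the loop at $u$. Now let $p_0,\dots,p_k$ be an open link from $u$ to $v$. It is a shortest path, so it meets $B(u)$ in a prefix $p_0,\dots,p_i$ and meets $B(v)$ in a suffix $p_j,\dots,p_k$.

If $j\le i+2$, let $q=p_{\min(i+1,k)}$. Then $\rho(u,q)+\rho(v,q)=\dist(u,v)$. Route the link through a switch of $q$ whose bit distinguishes $u$ from $v$.

If $j\ge i+3$, route it along $u,\hat p_{i+1},\dots,\hat p_{j-1},v$. This route has at least one edge between relays, and by Lemma~\ref{lem:structure}, no other route uses any of these edges. Thus at most $d(q)$ routes visit $\hat q$. Each uses two units of its demand, and the loop at $\hat q$ supplies the rest.
\end{proof}

\begin{claim}\label{clm:decode}
Every flow meeting the demands yields a linking of no greater length.
\end{claim}

\begin{proof}
Ignore the loops at relays. Pair the remaining units at each relay arbitrarily, and pair positive with negative units at each switch. After discarding cycles of relays, we have walks in $G$ with $b(u)$ ends at each $u$.

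A walk through a switch is open, and a loop at $u$ is a closed link. So a walk can fail to be a link only by going from $u$ through relays back to $u$. Such a walk starts and ends with jumps that leave $B(u)$, so its length is at least $2R(u)$. Delete it and apply Lemma~\ref{lem:reroute}. This does not increase the length, and it decreases the number of such walks.
\end{proof}

\subsection{Running-Time Analysis}

By Lemma~\ref{lem:ball}, $H$ has $O(n\log n)$ nodes, $O(m\log n)$ edges, and total demand $O(m)$. It can be built in $O(m\log n)$ time.

Claim~\ref{clm:decode} can be carried out within the same bound. There are $O(m)$ units of flow to pair. To perform all the replacements at $u$, scan a list of $b(u)+1$ ends in $Y(u)$ once, skipping those already linked to $u$. Record only how often each jump is used, and recover the counts by subtree sums in the jump trees.

Splitting $H$ and applying Theorem~\ref{thm:gabow} takes $O(nm\log^4n)$ time. Together with Lemma~\ref{lem:link}, this proves Theorem~\ref{thm:main}(a).

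\section{Scaling Algorithm via Maximum Matching}\label{sec:scaling}

Call a bidirected graph \defn{grounded} if it has a set $T$ of \defn{terminals} such that all ends at terminals are positive and every edge has an end at a terminal. The network $H$ is grounded, with the branch vertices and relays as terminals. Every flow in a grounded graph satisfies
\begin{equation}\label{eq:total}
\textstyle\sum_ef_e\le\partial f(T).
\end{equation}

\begin{theorem}\label{thm:flow}
Consider a grounded graph without isolated nodes, with integer costs $c_e\in[0,W]$ and demands $b$ that can be met. Let $M\ge2$ bound both the number of edges and $b(T)$. A minimum-cost flow meeting $b$ can be found with $\Ot(\sqrt M\log W)$ maximum matching computations on graphs of size $\Ot(M)$, plus $\Ot(M^{3/2}\log W)$ time.
\end{theorem}

The difficulty is that edges have no capacities. An unweighted matching instance needs one copy of an edge for each unit that it may carry, and we do not know which edges will carry many. We therefore begin each scale with four copies per edge. When an edge runs out of copies and obstructs the dual, we double its copies and slightly raise its cost. The resulting dual progress pays for the new copies.

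\subsection{Duals and Classical Tools}

A node set $S$ is \defn{odd} if $b(S)$ is odd. Write $\delta(S)$ for the edges with exactly one end in $S$. We say that $f$ \defn{crosses} $S$ exactly $f(\delta(S))$ times; this number has the parity of $\partial f(S)$.

A \defn{dual} consists of node potentials $\pi$ and positive weights $z_S$ on a laminar family of odd sets, its \defn{members}. We require every edge to have nonnegative \defn{slack}
\[
\bar c_e=c_e-\pi\cdot a_e-\sum_{S:\,e\in\delta(S)}z_S .
\]
Edges of slack $0$ are \defn{tight}. The \defn{value} of the dual is $\pi\cdot b+\sum_Sz_S$. If $f$ meets $b$, then
\begin{equation}\label{eq:gap}
c\cdot f-\text{value}=\sum_e\bar c_ef_e+\sum_Sz_S\big(f(\delta(S))-1\big)\ge0 .
\end{equation}

A dual is \defn{valid} if the following holds for every member $S$, node $v\in S$, and sign. Some flow on the tight edges inside $S$ has boundary $b|_S\pm\chi_v$, crosses no smaller member containing $v$, and crosses every other member inside $S$ once. This is the usual rematching property of blossoms.

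The \defn{contracted graph} of a valid dual keeps only the tight edges and shrinks each maximal member to a node. That node has demand $1$, no loops, and only positive ends. The \defn{deficiency} of a flow $f$ is $\|b-\partial f\|_1$. A flow in the contracted graph is \defn{proper} if no shrunken node receives more than one unit.

By validity, a proper flow \defn{lifts} to a flow of the same deficiency that uses only tight edges and crosses each member at most once. If a shrunken node $S$ receives nothing, the lift has boundary $b|_S-\chi_v$ on $S$, for an arbitrary $v\in S$. With each member we store a \defn{witness}: a proper flow of deficiency $1$ on its tight edges, with its maximal submembers shrunk.

The next three lemmas put standard facts of matching theory into this notation.

\begin{lemma}\label{lem:decomp}
Write $h\sqsubseteq g$ if each coordinate of $h$ lies between $0$ and that of $g$. Every integer edge vector $g$ is a sum of integer vectors $h\sqsubseteq g$ with $\partial h\sqsubseteq\partial g$, $\|\partial h\|_1\le2$, and $\|h\|_\infty\le2$.
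\end{lemma}

\begin{proof}
Take $|g_e|$ copies of $e$, with signs reversed if $g_e<0$. At each node, pair positive with negative ends as long as possible. The copies form open and cyclic chains. If a chain traverses an edge twice in the same direction, split off a cyclic chain, and repeat.
\end{proof}

\begin{lemma}[Gallai--Edmonds]\label{lem:GE}
In any bidirected graph, let $F(b)$ be the minimum deficiency for demands $b$. Let
\[
D^\pm=\{v:F(b\mp\chi_v)<F(b)\},\qquad \sigma=\chi_{D^+}-\chi_{D^-},
\]
and let $\mathcal K$ be the set of components induced by $D^+\cap D^-$. Then:
\begin{enumerate}
\item[(a)] $\sigma\cdot a_e+|\{K\in\mathcal K:e\in\delta(K)\}|\le0$ for every edge $e$.
\item[(b)] $\sigma\cdot b+|\mathcal K|=F(b)$.
\item[(c)] For every $K\in\mathcal K$, $v\in K$, and sign, some flow inside $K$ has boundary $b|_K\pm\chi_v$. Every minimum-deficiency flow, restricted to the edges inside $K$, has a boundary of this form.
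\end{enumerate}
\end{lemma}

\begin{proof}
Fix a minimum-deficiency flow. Split all nodes, and replace each vertex by as many twins as its demand. The flow becomes a maximum matching that misses $F(b)$ vertices and has at least two edges between the twins of $v^+$ and $v^-$, for every $v$.

Let $D$ be the set of vertices missed by some maximum matching, and let $A$ be the set of its outside neighbors. The Gallai--Edmonds theorem~\cite{LP} says that the components of $D$ are factor-critical. It also says that every maximum matching is near-perfect on each component, matches $A$ into distinct components, and covers all vertices outside $D$.

The twins of $v^\pm$ lie in $D$ exactly when $v\in D^\pm$. Suppose $\sigma(v)=1$. Then the twins of $v^-$ lie in $A$. The twins of $v^+$ are singleton components, since otherwise they would lie in one component matched twice to $A$. The case $\sigma(v)=-1$ is symmetric. If $v\notin D^+\cup D^-$, no twin of $v^\pm$ lies in $A$, because $A$ is matched into $D$. The remaining components of $D$ correspond to $\mathcal K$.

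Now (a) says that an edge leaving a component ends in $A$. Part (b) says that the number of missed vertices is the number of components minus $|A|$. Part (c) restates factor-criticality and near-perfection.
\end{proof}

\begin{lemma}[Blossom algorithm]\label{lem:blossom}
Consider a bidirected graph of size $p$ whose demands can be met. Given a valid dual and a proper flow of deficiency $F$, the blossom algorithm finds an optimal flow and a valid optimal dual in $\Ot((F+1)p)$ time. The direction of each dual change is determined by the Gallai--Edmonds decomposition of the current contracted graph, and each new member is a set $K$ of that decomposition. If the costs are even and the initial dual is zero, the dual stays integral.
\end{lemma}

\begin{proof}
Split all nodes. Give $v^\pm$ the potential $\pm\pi(v)$, and put both halves in every member containing $v$. (In~\cite{G18}, a set is charged to its internal edges. Adding $z_S$ to the potentials in $S$ converts our form to that one.)

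Process the members from the top down, with their submembers shrunk. One unweighted search rematches the witness so that it misses the unit covered from outside, if there is one. A second search, from the missed unit, reaches every vertex by validity and exhibits the member as a blossom. Different members are searched on disjoint edge sets. We now have a partial $b$-matching, a complementary dual, and nested blossoms. This is a state of the algorithm of Theorem~\ref{thm:gabow}, and $F/2$ augmentations finish it.

For large $\Omega$, each edge $v^+v^-$ carries at least two units throughout, so it stays tight and crosses no member. The final dual therefore has our form. It is valid because blossoms can be rematched to miss any vertex. The last two assertions are standard properties of the algorithm: it adjusts the dual only when its search forest is maximal, and all roots of the forest keep the same parity.
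\end{proof}

\subsection{Improving the Dual}

Call a node set \defn{small} if its degrees sum to at most $\sqrt M$, and \defn{large} otherwise. There are at most $2\sqrt M$ disjoint large sets. In this subsection the graph is grounded, the terminal demands lie in $[0,M]$, and $\|b\|_1\le2M$.

\begin{lemma}\label{lem:step}
Suppose we have even costs, a valid integral dual with small members, and integer \defn{caps} $k_e\ge4$. With one maximum matching computation on a graph of size $\Ot(M+\sum_ek_e)$, plus time near-linear in that size, we can find either
\begin{enumerate}
\item[(i)] a proper flow of deficiency at most $8\sqrt M$ in the contracted graph that exceeds no terminal's demand; or
\item[(ii)] a set $X^+$ of edges with $k_e\le M+1$, and a valid integral dual with small members for the costs raised by $2$ on $X^+$, whose value exceeds the old value by at least
\[
2\sqrt M+\sum_{e\in X^+}(k_e-1).
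\]
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $a_e$ and $b$ refer to the contracted graph. The \defn{capped problem} is to minimize the deficiency subject to $f_e\le k_e$. Let $F$ be its optimum.

\emph{Solving the capped problem.}
Make $k_e$ copies of each edge $e$. Represent a copy by two adjacent vertices, called ports, one for each end and carrying its sign. At each node $v$, add $|b(v)|$ ports whose sign is opposite to that of $b(v)$, and one spare port of each sign.

A Bene\v s network~\cite{Ben} with $r$ inputs and outputs has size $O(r\log r)$ and can join any $t$ inputs to any $t$ outputs by vertex-disjoint paths. Place one at $v$. Replace each of its vertices $w$ by an edge $w^{\rm in}w^{\rm out}$, and each arc $ww'$ by an edge $w^{\rm out}w'^{\rm in}$. Attach the positive ports to the ``in'' vertices of distinct inputs, and the negative ports to the ``out'' vertices of distinct outputs.

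Given a matching, let $f_e$ count the copies of $e$ whose ports are not matched to each other. The ports of these copies at $v$, together with the added ports and the network, form a bipartite graph whose sides differ in size by $|b(v)-\partial f(v)|$. At least that many of its vertices are missed, and routing disjoint paths achieves equality. Hence a maximum matching yields an optimal capped flow $f$.

Deleting a spare port changes the demand at its node by $1$. So the sets $D^\pm$ for the capped problem record which spare ports are missed by some maximum matching. One alternating search finds them.

If $f$ exceeds the demand of a terminal or shrunken node, remove a unit from an edge there, and repeat. This does not increase the deficiency. Afterward $f$ is proper, and $f_e\le M$ for every $e$. If $F\le8\sqrt M$, we have outcome (i). Assume otherwise.

\emph{Removing the caps.}
Let $X=\{e:f_e\ge k_e-1\}$. Relax the capped problem by dropping the lower bound on each edge of $X$ and the upper bound on each other edge. Use $k_e$ minus the flow as the variable for $e\in X$. The relaxation is then an uncapped problem, in which these edges have vectors $-a_e$ and the demands are
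\[
b'=b-\sum_{e\in X}k_ea_e .
\]

Every dropped bound has slack at least $2$ at $f$. So the two problems allow the same vectors within $\ell_\infty$-distance $2$ of $f$. Deficiency is a separable convex function of the boundary. By Lemma~\ref{lem:decomp}, whenever $f$ can be improved for some demand vector, it can be improved within this distance. Apply this to $b$ and to each $b\pm\chi_v$, noting that any improvement is by at least $2$. It follows that the two problems have the same $F$ and the same $D^\pm$. We may therefore apply Lemma~\ref{lem:GE} to the relaxation.

\emph{Choosing a parity.}
The parity of an original node $v$ is that of $\pi(v)+\sum_{S\ni v}z_S$. Because costs are even, an edge has odd slack exactly when its ends differ in parity. Each member is connected by tight edges: validity at $v$ makes the tight component of $v$ inside the member odd and all others even, and this holds for every $v$. Hence the contracted graph is a disjoint union of an even part and an odd part.

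Choose the part with deficiency at least $F/2$. Take $\sigma$ and $\mathcal K$ from that part only, with $\sigma=0$ elsewhere. For $e\in X$, Lemma~\ref{lem:GE}(a) reads
\begin{equation}\label{eq:X}
\sigma\cdot a_e\ge|\{K\in\mathcal K:e\in\delta(K)\}|\ge0 .
\end{equation}

\emph{The new dual.}
Let $X^+=\{e\in X:\sigma\cdot a_e>0\}$. These edges satisfy $k_e\le f_e+1\le M+1$. Retain those $K\in\mathcal K$ that are small as sets of original nodes and have $\delta(K)\cap X=\emptyset$. Make each retained set a member of weight $1$. Add $\sigma(v)$ to $\pi(v)$ at each unshrunken node, and add $\sigma(S)$ to $z_S$ at each shrunken node, deleting members that reach weight $0$.

We check the slacks. Edges inside old members are unaffected. A tight edge outside $X$ loses no slack, by Lemma~\ref{lem:GE}(a). An edge of $X$ loses $\sigma\cdot a_e\le2$, which the raised cost covers. Any other edge loses at most $1$ for each end in the chosen part. If its slack is $1$, it has only one such end.

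Next we check validity. Edges inside old members and retained sets keep their slacks. Let $K$ be retained. Since no edge of $X$ leaves $K$, Lemma~\ref{lem:GE}(c) gives a relaxed flow inside $K$ with any prescribed boundary $b|_K\pm\chi_v$. It also shows that $f$ restricted to $K$ has a boundary of this form. By Lemma~\ref{lem:decomp}, we may take the relaxed flow within distance $2$ of this restriction, so it is nonnegative. Extending it into the shrunken nodes, using their validity, proves that $K$ is valid. The restriction of $f$ is its witness.

Finally we bound the gain. By \eqref{eq:X}, an edge of $X$ that leaves some $K$ belongs to $X^+$. Its other end has $\sigma\ne0$, so it leaves only one set of $\mathcal K$. Thus at most $|X^+|+2\sqrt M$ sets are not retained. By Lemma~\ref{lem:GE}(b), the value grows by at least
\[
\sigma\cdot b'+\sum_{e\in X}k_e\,(\sigma\cdot a_e)+|\mathcal K|-|X^+|-2\sqrt M
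\ \ge\ \frac F2-2\sqrt M+\sum_{e\in X^+}(k_e-1).
\]
Since $F>8\sqrt M$, this is outcome (ii).
\end{proof}

Passing to a new scale destroys validity. Because all members are small, we can restore it locally.

\begin{lemma}\label{lem:repair}
Suppose the costs are even, and we have a dual with even entries and small members. In $\Ot(M^{3/2})$ time we can find a valid integral dual with small members and at least the same value.
\end{lemma}

\begin{proof}
Treat each maximal member $S$ separately. For $v\in S$, let $h(v)=\sum_{S'\ni v}z_{S'}$. Take two copies of the graph induced by $S$, with the same demands and with costs $c_e-\pi\cdot a_e$. Join the two copies of each node $v$ by two edges of cost $2h(v)$, one with both ends positive and one with both ends negative. These costs are even and nonnegative, and the new edges can meet all demands. Run Lemma~\ref{lem:blossom} from the zero flow and the zero dual.

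We claim that the dual stays symmetric under exchanging the copies, and that no member meets both copies. If this holds at some moment, then the contracted graph is symmetric, and so is its Gallai--Edmonds decomposition. A set $K$ meeting both copies would contain an edge between them, and would therefore equal its mirror image. Its demand would then be even, which is impossible. The claim follows by induction.

Let $(\pi',z')$ be the final dual on one copy. The edges between the copies give
\begin{equation}\label{eq:boundary}
|\pi'(v)|+\sum_{S'\ni v}z'_{S'}\le h(v).
\end{equation}
Zero potentials, with the old weights on both copies, also form a dual of the doubled instance. By optimality, $\pi'\cdot b|_S+\sum z'_{S'}\ge\sum_{S'\subseteq S}z_{S'}$.

Now add $\pi'$ to $\pi$, and replace the members contained in $S$, including $S$ itself, by those of $z'$. The value does not decrease. Edges inside $S$ get their slacks from the doubled instance, so the new members are valid. By \eqref{eq:boundary}, edges leaving $S$ lose no slack.

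The doubled instance has size $O(\sqrt M)$ and initial deficiency $2\|b|_S\|_1$. Summing over $S$ gives the time bound.
\end{proof}

\subsection{The Full Algorithm}

Let $\Lambda=\lceil\log_2M\rceil$, let $\kappa$ be the least power of $2$ exceeding $2\Lambda M$, and let $L=\lceil\log_2(\kappa W)\rceil$. Define even costs
\[
c^{(i)}=2\big\lfloor\kappa c/2^{L-i+1}\big\rfloor\qquad(0\le i\le L).
\]
Then $c^{(0)}=0$, $c^{(L)}=\kappa c$, and $2c^{(i-1)}\le c^{(i)}\le2c^{(i-1)}+2$.

Start with the zero dual, working costs $\tilde c=0$, and $b^{(0)}=b$. Let $f^{(0)}$ be any flow meeting $b$. The flows $f^{(i)}$ appear only in the analysis; the algorithm computes just their boundaries.

\paragraph{Algorithm 1 (scale $i$, for $i=1,\dots,L$).}
\begin{enumerate}
\item Set the demands to $b^{(i-1)}$, the costs to $\tilde c\gets c^{(i)}$, and all caps to $4$. Set $\pi\gets2\pi-4\Lambda\chi_T$ and $z\gets2z$. Delete the members that are no longer odd.
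\item Restore validity by Lemma~\ref{lem:repair}.
\item Apply Lemma~\ref{lem:step}. On outcome (ii), add $2$ to $\tilde c_e$ and double $k_e$ for each $e\in X^+$, adopt the new dual, and repeat this step.
\item On outcome (i), let $f^{(i)}$ be the lift of the flow found, and set $b^{(i)}=\partial f^{(i)}$.
\end{enumerate}

\begin{claim}\label{clm:scale}
After scale $i$, we have $c^{(i)}\le\tilde c\le c^{(i)}+2\Lambda$ and $b^{(i)}(T)\le M$. The flow $f^{(i)}$ uses only tight edges and crosses each member at most once. For $i\ge1$, the scale applies Lemma~\ref{lem:step} $O(\sqrt M\log M)$ times, always with $\sum_ek_e=O(M\log M)$.
\end{claim}

\begin{proof}
The claim holds for $i=0$. For $i\ge1$, write $f=f^{(i-1)}$. By \eqref{eq:total}, $\sum_ef_e\le M$. Hence the demands $\partial f$ satisfy the assumptions of the previous subsection.

Consider Step 1. Twice the old dual is feasible for twice the old working costs, and the latter lie between $c^{(i)}-2$ and $c^{(i)}+4\Lambda$. The shift by $-4\Lambda\chi_T$ adds $4\Lambda$ or $8\Lambda$ to each slack. So the new slacks are nonnegative. The deleted members are exactly those that $f$ does not cross. Therefore each edge used by $f$ has slack at most $8\Lambda+2$, and $f$ crosses each remaining member once. By \eqref{eq:gap}, the value is at least $c^{(i)}\cdot f-(8\Lambda+2)M$. Step 2 does not decrease it.

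A cap is doubled only when it is at most $M+1$, which happens at most $\Lambda$ times per edge. This proves the bound on $\tilde c$. By \eqref{eq:gap} again, the value never exceeds $c^{(i)}\cdot f+2\Lambda M$. The total gain in Step 3 is thus at most $12\Lambda M$.

Each outcome (ii) gains at least $2\sqrt M$, so there are at most $6\Lambda\sqrt M$ of them. Doubling a cap adds $k_e\le\frac43(k_e-1)$ to the total, so the caps always sum to at most $4M+16\Lambda M$. Finally, the lift in Step 4 exceeds no terminal's demand, and it has the stated properties by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
After scale $L$, we have a valid dual for the costs $\tilde c$ and demands $b^{(L-1)}$, and a proper flow of deficiency at most $8\sqrt M$. Let $r=b-b^{(L-1)}$. Each scale changes the demands by at most $8\sqrt M$ in total, so $\|r\|_1\le8(L-1)\sqrt M$.

For each $v$ with $r(v)\ne0$, add a node $v^\circ$ of demand $|r(v)|$ and an edge of cost $0$ with vector $\chi_{v^\circ}-\operatorname{sign}(r(v))\chi_v$. The flow on this edge is forced. Hence flows meeting the demands of the extended instance correspond exactly to flows meeting $b$ in the original graph. Choose $\pi(v^\circ)$ low enough to keep the new slack nonnegative. No old demand has changed, so the dual is still valid.

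The deficiency is now at most $8L\sqrt M$. Lemma~\ref{lem:blossom} finds a flow meeting $b$ that is optimal for $\tilde c$, in $\Ot(LM^{3/2})$ time. By \eqref{eq:total} and Claim~\ref{clm:scale}, every flow $f$ meeting $b$ satisfies
\[
0\le\tilde c\cdot f-\kappa\,c\cdot f\le2\Lambda M<\kappa .
\]
Since $c\cdot f$ is an integer, the flow found is also optimal for $c$. There are $L=O(\log(MW))$ scales, so Claim~\ref{clm:scale} and Lemmas~\ref{lem:step} and~\ref{lem:repair} give the stated bounds.
\end{proof}

\subsection{Running-Time Analysis}

The network $H$ has $M=O(m\log n)$, and its costs are at most $2mW$. Theorems~\ref{thm:network} and~\ref{thm:flow} therefore give the reduction in Theorem~\ref{thm:main}(b).

Compute each matching with the algorithm of~\cite{OAI}. A single search for an augmenting path checks the answer in near-linear time, and we repeat the call if the check fails. The output is thus always optimal, and the expected time is $m^{3/2+o(1)}\log W$. This completes the proof of Theorem~\ref{thm:main}.

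\section{A Special Case: Cubic Graphs}\label{sec:cubic}

Threading reduces to matching in~\cite{DKL}. The converse holds already for cubic graphs.

\begin{theorem}\label{thm:hard}
Minimum-weight perfect matching, with $m$ edges and integer weights in $[0,W]$, reduces in linear time to \threading\ on cubic graphs with $O(m)$ edges in total and lengths $O(mW)$.
\end{theorem}

\begin{proof}
Repeatedly remove a vertex of degree $1$ together with its forced partner. If an isolated vertex appears, there is no perfect matching. Otherwise treat each component separately.

Replace each vertex $v$ by a path of $2d(v)-1$ vertices with edges of weight $0$, and attach the old edges at its $d(v)$ odd positions. A perfect matching covers exactly one of these positions by an old edge, and any choice extends along the path. So perfect matchings and their weights are preserved. All degrees are now $2$ or $3$.

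Take two copies of this graph, and join the copies of each degree-$2$ vertex by a \emph{rung}. The result is a connected cubic graph, say with $N$ vertices. Let $C$ be one more than twice the total original weight. Give each rung length $2C$, and each other edge its weight plus $C$.

A linking consists of $N/2$ open links. Its length is less than $CN/2+C$ exactly when each link is a single edge other than a rung. Hence, if a perfect matching exists, the edges of count $2$ in an optimal threading form a minimum-weight perfect matching in each copy. If none exists, the length of the threading reveals this.
\end{proof}

\section{Future Work}

The natural goal is an almost-linear algorithm, and we do not reach it. For bounded degree, our exponent is the one already obtained by combining~\cite{DKL} with~\cite{DPS}. By Theorem~\ref{thm:hard}, any exponent below $3/2$ for polynomially bounded lengths would be an advance for weighted matching in general graphs. That theorem does not cover unit lengths. There, Lemma~\ref{lem:link} shows that threading a graph of maximum degree $3$ is exactly the unweighted postman problem, which is the first case to attack.

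Two smaller gaps remain. For dense graphs, our bound exceeds the $\Ot(m\sqrt n\log W)$ known for matching. We also do not know whether $\Ot(m^{3/2}\log W)$ time is possible deterministically.

\end{document}
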